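\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rot}{rot}

\title[Uniform Mordell--Lang for exponential equations]
{A uniform Mordell--Lang theorem for exponential equations in acylindrically hyperbolic groups and mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{exponential equations, mapping class groups, acylindrical actions, relatively hyperbolic groups, uniform Mordell--Lang theorem, pseudo-Anosov elements.}
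\subjclass[2020]{Primary 20F65, 20F70; Secondary 20F67, 57K20.}

\begin{abstract}
Let $G$ be the mapping class group of an orientable surface of finite type. We prove that the solution set of any system of exponential equations of degree at most $d$ in $r$ variables over $G$ is a union of at most $(Cd)^r$ cosets of subgroups of $\Z^r$. The constant $C$ does not depend on the coefficients, on the bases, or on the number of equations. For words in Dehn twists it does not depend on the surface either. A bound of the same form holds for the set of exponents at which an exponential word fails to be pseudo-Anosov. We also prove the bound for loxodromic equations over any group acting acylindrically on a hyperbolic space, and we show that the property behind it passes from peripheral subgroups to a relatively hyperbolic group.
\end{abstract}

\maketitle

\section{Introduction}

Exponential equations entered algorithmic group theory through the work of Myasnikov, Nikolaev and Ushakov on knapsack problems~\cite{MNU}. Their solution sets have since turned out to be semilinear in right-angled Artin groups~\cite{LZ}, in hyperbolic groups~\cite{Lo}, and in many groups built from these~\cite{FLZ}. Bier and Bogopolski~\cite{BB} considered a group acting acylindrically on a hyperbolic space. They split any exponential equation into finitely many systems, made of equations over virtually cyclic subgroups and of equations with elliptic bases. They deduced that a relatively hyperbolic group inherits semilinearity from its peripheral subgroups.

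In these results the number of linear pieces may grow with the lengths of the coefficients. Moreover, for a mapping class group acting on the curve graph, the splitting gives no information about equations in reducible elements such as Dehn twists. Here we bound the number of pieces independently of the coefficients, and for mapping class groups we do so for all equations. The model is the passage from the Mordell--Lang theorem to its uniform version, in which the number of cosets depends only on dimension, degree and rank (see \cite{La,ESS} for tori and \cite{GGK} for abelian varieties).

\begin{definition}
An {\it exponential word} of {\it degree} $d\geqslant 1$ in $r$ variables over a group $G$ is an expression
\begin{equation}\label{word}
w(x)=a_0\,g_1^{\ell_1(x)}a_1\,g_2^{\ell_2(x)}\cdots g_d^{\ell_d(x)}a_d,\qquad x\in\Z^r,
\end{equation}
where the {\it coefficients} $a_i$ and the {\it bases} $g_i$ lie in $G$, and the $\ell_i:\Z^r\to\Z$ are linear forms. An {\it exponential equation} has the form $w(x)=1$. A {\it system of degree at most $d$} is any set, finite or infinite, of such equations of degree at most $d$.

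A {\it coset} is a coset of a subgroup of $\Z^r$. A {\it hyperplane} is a set $\{x\in\Z^r\,|\,\ell(x)=k\}$, where $\ell$ is a nonzero linear form and $k\in\Z$.
\end{definition}

The equations of \cite{BB} are those with $d=r$ and $\ell_i(x)=x_i$. The $\Z$-semilinear sets of \cite{BB} are the finite unions of cosets. All hyperbolic spaces below are geodesic, and all actions on them are isometric.

\medskip
\noindent{\bf Theorem A.} {\it Suppose that $G$ acts acylindrically on a hyperbolic space. There is a constant $C$, depending only on the action, with the following property. The solution set of any system of exponential equations of degree at most $d$ in $r$ variables with loxodromic bases is a union of at most $(Cd)^r$ cosets.}

\medskip
Our bounds come from a dichotomy which resembles the fact that a nonzero polynomial of degree $d$ has at most $d$ roots.

\begin{definition}
A group $G$ has the {\it hyperplane property} if there are integers $N,K\geqslant 1$ such that the following holds for every exponential word $w$ over $G$ whose bases are $N$-th powers. Either $w(x)=1$ for all $x$, or the solutions of $w(x)=1$ lie in a union of at most $Kd$ hyperplanes, where $d$ is the degree of $w$.
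\end{definition}

Over such a group, the solution set of {\it every} system of degree at most $d$ in $r$ variables is a union of at most $(NKd)^r$ cosets (Lemma~\ref{cosets}).

\medskip
\noindent{\bf Theorem B.} {\it Let $G$ be a finitely generated group, hyperbolic relative to a finite collection of subgroups $\{H_\lambda\}_{\lambda\in\Lambda}$. Then $G$ has the hyperplane property if and only if every $H_\lambda$ has it.}

\medskip
The next two theorems are the main results. They place no restriction on the bases.

\medskip
\noindent{\bf Theorem C.} {\it Let $S$ be a connected orientable surface of finite type. Then $\Mod(S)$ has the hyperplane property. Hence there is $C=C(S)$ such that the solution set of any system of exponential equations of degree at most $d$ in $r$ variables over $\Mod(S)$ is a union of at most $(Cd)^r$ cosets.

For systems whose bases are powers of Dehn twists, $C$ can be taken independent of $S$.}

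\medskip
Fathi~\cite{Fa} proved that if the orbit of a curve $c$ under a mapping class $f$ fills the surface, then $T_c^xf$ is pseudo-Anosov for all $x$ outside a set of seven consecutive integers; see \cite{Wa} for related results. Theorem~D describes the exceptional set for any number of factors, arbitrary bases and any number of variables.

\medskip
\noindent{\bf Theorem D.} {\it Let $S$ be a connected orientable surface of finite type, without boundary and of complexity at least $1$. There is $C=C(S)$ such that, for any exponential word $w$ of degree $d$ in $r$ variables over $\Mod(S)$, the set
$$\{x\in\Z^r\,|\, w(x)\text{ is not pseudo-Anosov}\}$$
is a union of at most $(Cd)^r$ cosets.}

\medskip
\noindent{\bf Corollary E.} {\it The hyperplane property is inherited by subgroups, finite extensions and finite direct products. It holds for braid groups, for hyperbolic groups, for groups hyperbolic relative to finitely many finitely generated virtually abelian subgroups, and for groups that virtually embed in a finitely generated right-angled Artin group.}

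\medskip
The following corollary concerns ordinary equations and has the usual shape of a uniform Mordell--Lang theorem.

\medskip
\noindent{\bf Corollary F.} {\it Let $G$ be a hyperbolic group or a group $\Mod(S)$ as in Theorem~C. There is $C=C(G)$ with the following property. Let $V\subseteq G^m$ be defined by any set of equations with coefficients in $G$, each having at most $d\geqslant 1$ occurrences of the unknowns. Let $A\leqslant G^m$ be an abelian subgroup generated by $r$ elements. Then $V\cap A$ is a union of at most $(Cd)^r$ cosets of subgroups of $A$.}

\medskip
For example, an equation with $d$ occurrences of a single unknown has either infinitely many or at most $Cd$ solutions in any infinite cyclic subgroup. Already in a free group, $(Cd)^r$ cannot be replaced by anything smaller than $d^{r/2}$ (Remark~\ref{sharp}). We do not know the optimal exponent.

For free groups, some bound independent of the coefficients can be extracted from \cite{ESS} through a linear representation, or from the model-theoretic results of \cite{BS,Sk}. Our proofs use neither approach. They are ping-pong arguments with projections, a method developed for mapping class groups in \cite{Ma1,Ko,CLM}. Our axioms are modelled on those of \cite{BBF}, and the estimate for overlapping axes in Lemma~\ref{twoaxes} is a known one (see \cite{Fu,Bo}).

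The obstacle to uniformity is that the projection of one axis to another can be arbitrarily long. We measure each axis in units of its own translation length, and we replace the projection by a set of {\it two} points. Then Behrstock's inequality holds with one constant for all pairs of non-commuting axes, including those with equal or nested supports.

\section{Definitions and preliminaries}

\subsection{General notation}
We write $\dist$ for distances, reserving $d$ for degrees. The distance between two sets is the infimum of the distances between their points; it is $\infty$ if one of the sets is empty. Metrics may take the value $\infty$.

\subsection{Acylindrical actions}\label{sub:acyl}
Let $G$ act on a $\delta$-hyperbolic space $X$. The action is {\it acylindrical} if for every $\varepsilon>0$ there are $R_1,N_1$ such that any two points at distance at least $R_1$ are both moved by at most $\varepsilon$ by at most $N_1$ elements. For such an action the following is known.

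\begin{enumerate}
\item[(A1)] The stable translation lengths of loxodromic elements are bounded below by some $\tau_0>0$ \cite[Lemma 2.2]{Bow}.
\item[(A2)] A loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$. It consists of all $f$ with $f^{-1}g^nf=g^{\pm n}$ for some $n\geqslant 1$ \cite[Lemma 6.5, Corollary 6.6]{DGO}.
\item[(A3)] There is $L_0$ such that every $E(g)$ has an infinite cyclic subgroup of index at most $L_0$ \cite[Lemma 6.8]{Os2}.
\end{enumerate}

For $E=E(g)$, let $Z(E)$ be the subgroup generated by the $L_0!$-th powers of the elements of $E$. By (A3) it is infinite cyclic, and $Z(fEf^{-1})=fZ(E)f^{-1}$.

Let $t$ be loxodromic with stable translation length $\tau$. Its fixed points at infinity are joined by a $(1,\kappa_0)$-quasi-geodesic $\gamma:\R\to X$, where $\kappa_0$ depends only on $\delta$; we orient it in the direction of $t$. Choose $s:X\to\R$ so that $\gamma(s(y))$ is, up to an error of $1$, a point of $\gamma$ nearest to $y$. There is $\kappa$, depending only on $\delta$, such that for all $k\in\Z$, $u\in\R$ and $y,y'\in X$:

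\begin{enumerate}
\item[(N1)] $\dist(t^k\gamma(u),\gamma(u+k\tau))\leqslant\kappa$ and $|s(t^ky)-s(y)-k\tau|\leqslant\kappa$.
\item[(N2)] $|s(y)-s(y')|\leqslant\dist(y,y')+\kappa$.
\item[(N3)] On a geodesic from $y$ to $y'$, the values of $s$ lie within $\kappa$ of the interval between $s(y)$ and $s(y')$.
\item[(N4)] If $|s(y)-s(y')|>\kappa$, then every $(1,\kappa_0)$-quasi-geodesic from $y$ to $y'$ passes within $\kappa$ of $\gamma(u)$ for each $u$ between $s(y)$ and $s(y')$.
\end{enumerate}

Properties (N2)--(N4) are standard for nearest point projections (see \cite{CDP}). For (N1), note that $t^k\gamma$ has the same ends as $\gamma$, so it is uniformly close to $\gamma$ shifted by some number $s_k$. The function $k\mapsto s_k$ is additive up to a uniform error and $s_k/k\to\tau$. Hence $s_k-k\tau$ is uniformly bounded.

We take $\kappa\geqslant\kappa_0$, and call any function $p=s/\tau$ obtained in this way a {\it coordinate} of $t$.

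\subsection{Relatively hyperbolic groups}\label{sub:rel}
Let $G$ be as in Theorem~B. Let $\Gamma$ be its Cayley graph with respect to the disjoint union of a finite generating set and all the $H_\lambda$. Then $\Gamma$ is hyperbolic and the action on it is acylindrical \cite[Proposition 5.2]{Os2}. Every element of $G$ is loxodromic, or is conjugate into some $H_\lambda$, or belongs to one of finitely many conjugacy classes of elements of finite order \cite[Chapter 4]{Os1}.

A {\it peripheral coset} is a left coset $Q=gH_\lambda$, taken together with the index $\lambda$. An {\it edge of $Q$} is an edge with endpoints in $Q$ and label in the alphabet $H_\lambda$. For $q,q'\in Q$, let $\widehat d_Q(q,q')$ be the length of a shortest path from $q$ to $q'$ that uses no edge of $Q$. This metric is invariant under the stabilizer $gH_\lambda g^{-1}$, and its balls are finite \cite[Proposition 4.28]{DGO}. We use the following case of \cite[Proposition 4.14]{DGO}.

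\begin{enumerate}
\item[(R)] There is $D$ such that, if one side of a geodesic quadrilateral in $\Gamma$ is an edge of $Q$ and the other sides contain no edge of $Q$, then the endpoints of that edge are at $\widehat d_Q$-distance at most $D$.
\end{enumerate}

\subsection{Mapping class groups}\label{sub:mcg}
Let $S$ be as in Theorem~D. Its complexity $\xi\geqslant 1$ is three times the genus, plus the number of punctures, minus three. Curves are simple and essential, and are considered up to isotopy, as are subsurfaces.

A {\it domain} is an annulus around a curve, or a connected essential subsurface of complexity at least $1$, possibly $S$ itself. For an annulus $Y$, the symbol $\partial Y$ denotes its core. Two distinct domains are disjoint, nested or overlapping. The annulus around a boundary curve of $Y$ counts as disjoint from $Y$. A set of pairwise disjoint domains has at most $\xi$ elements.

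We use the curve graphs $\CC(Y)$, the equivariant projections $\pi_Y$, and the complete clean {\it markings} of \cite{MM2}. We write $d_Y(\alpha,\beta)=\diam(\pi_Y(\alpha)\cup\pi_Y(\beta))$. A curve $c$ {\it cuts} $Y$ if $\pi_Y(c)\neq\emptyset$. There is $\rho=\rho(S)$ such that the following holds.

\begin{enumerate}
\item[(M1)] For a marking $\mu$, the set $\pi_Y(\mu)$ is nonempty, has diameter at most $\rho$, and contains $\pi_Y(c)$ for every base curve $c$ of $\mu$. Every curve is a base curve of some marking. The graph of markings and elementary moves is connected, and $d_Y(\mu,\mu')\leqslant\rho$ for adjacent $\mu,\mu'$ \cite[Section 2.5]{MM2}.
\item[(M2)] If $Y$ and $Y'$ overlap, then $d_Y(\mu,\partial Y')\leqslant\rho$ or $d_{Y'}(\mu,\partial Y)\leqslant\rho$ \cite[Theorem 4.3]{Be}.
\item[(M3)] Let $Y$ be properly nested in $Y'$. If a geodesic in $\CC(Y')$ from a vertex of $\pi_{Y'}(\mu)$ to a vertex of $\pi_{Y'}(\mu')$ stays at distance more than $\rho$ from $\pi_{Y'}(\partial Y)$, then $d_Y(\mu,\mu')\leqslant\rho$. This is \cite[Theorem 3.1]{MM2} combined with \cite[Lemma 2.12]{BKMM}.
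\item[(M4)] Let $Y$ be the annulus around $c$. Algebraic intersection with a fixed arc defines a function $\tw$ on the vertices of $\CC(Y)$ with $|\tw(u)-\tw(v)|\leqslant\dist(u,v)+\rho$. There is a homogeneous quasimorphism $\rot_c$ on the stabilizer of $c$ with $|\tw(fu)-\tw(u)-\rot_c(f)|\leqslant\rho$ for all $f,u$. We choose signs so that $\rot_c(T_c)=1$. (See \cite[Section 2.4]{MM2}; $\rot_c$ is the homogenization of $f\mapsto\tw(fu)-\tw(u)$.)
\end{enumerate}

For annuli, the constant in (M1), (M2) and (M4) can be taken independent of $S$. For (M2) this is Leininger's form of the inequality, see \cite[Section 2]{Ma2}. Note that $\rot_c$ is a homomorphism on abelian subgroups, and that $\rot_c(f)=0$ if $f$ fixes a curve crossing $c$.

For a non-annular domain $Y$, let $G_Y\leqslant\Mod(S)$ consist of the classes supported in $Y$. Restriction gives a homomorphism $f\mapsto\bar f$ to the mapping class group of the interior of $Y$. Its kernel is central and is generated by the twists about the curves of $\partial Y$ \cite[Section 3.6]{FM}. Denote its image by $\overline G_Y$.

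\begin{enumerate}
\item[(M5)] The graph $\CC(Y)$ is hyperbolic, $\overline G_Y$ acts on it acylindrically, and the loxodromic elements are the pseudo-Anosov ones \cite{MM1,Bow}. (In complexity $1$ this is the action on the Farey graph.)
\item[(M6)] There is $N_2=N_2(S)$ such that, for every $g\in\Mod(S)$, there is a possibly empty multicurve $\sigma$ for which $g^{N_2}$ is the product of a multitwist about $\sigma$ and of elements $f_j\in G_{Y_j}$. Here the $Y_j$ are distinct components of $S\setminus\sigma$ and each $\bar f_j$ is pseudo-Anosov \cite[Chapter 1]{Iv}.
\end{enumerate}

There are finitely many topological types of domains. So the constants of subsection~\ref{sub:acyl} can be chosen to serve all the actions in (M5) at once.

\section{Proof of Theorems A and B}

\begin{lemma}\label{cosets}
Let $\mathcal B,P\subseteq G$ and $K\geqslant1$. Suppose that for every exponential word $w$ with bases in $\mathcal B$, in any number of variables, the set $w^{-1}(P)$ is the whole lattice or lies in at most $K\deg w$ hyperplanes. Let $\mathcal W$ be a set of words of degree at most $d$ in $r$ variables. Suppose that for each of their bases $g$, the power $g^N$ is a product of at most $m$ commuting elements of $\mathcal B$. Then $\bigcap_{w\in\mathcal W}w^{-1}(P)$ is a union of at most $(NKmd)^r$ cosets.
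\end{lemma}

\begin{proof}
First suppose that all bases lie in $\mathcal B$. We prove the bound $(Kd)^r$ by induction on $r$, the case $r=0$ being trivial. If $w^{-1}(P)=\Z^r$ for all $w\in\mathcal W$, there is one coset. Otherwise the intersection lies in at most $Kd$ hyperplanes. A nonempty hyperplane is the image of an injective affine map $y\mapsto x_0+By$ from $\Z^{r-1}$. Since $g^{\ell(x_0+By)}=g^{\ell(x_0)}g^{\ell(By)}$, this substitution changes neither the bases nor the degrees. So each hyperplane contributes at most $(Kd)^{r-1}$ cosets.

In general, substitute $x=x_0+Ny$ for each of the $N^r$ residues $x_0$. This produces words in $y$ of degree at most $md$ with bases in $\mathcal B$.
\end{proof}

\begin{definition}\label{system} (Coordinate systems)
A {\it coordinate system} for $G$ with constant $\theta\geqslant1$ consists of
\begin{itemize}
\item a nonempty $G$-set $\Omega$;
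\item a $G$-set of {\it axes} $L$, with subgroups $Z_L\leqslant G$ such that $Z_{gL}=gZ_Lg^{-1}$;
\item a $G$-invariant, symmetric, irreflexive relation on axes, called {\it disjointness};
\item for each axis $L$, a nonempty set of {\it charts} at $L$, which are maps from $\Omega$ to metric spaces with isometric $Z_L$-actions.
\end{itemize}
Distinct axes that are not disjoint are said to {\it cross}. We require the following for all charts $p$ at $L$ and $q$ at $M$.
\begin{enumerate}
\item[(P1)] $\dist(p(z\omega),zp(\omega))\leqslant\theta$ for $z\in Z_L$, $\omega\in\Omega$.
\item[(P2)] If $L$ and $M$ are disjoint, then $[Z_L,Z_M]=1$ and $\dist(p(z\omega),p(\omega))\leqslant\theta$ for $z\in Z_M$, $\omega\in\Omega$.
\item[(P3)] If $L$ and $M$ cross, there are sets $B(p,q)$ and $B(q,p)$ of at most two points each, such that every $\omega\in\Omega$ satisfies
$$\dist(p(\omega),B(p,q))\leqslant\theta\quad\text{or}\quad\dist(q(\omega),B(q,p))\leqslant\theta.$$
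\item[(P4)] Every orbit of axes is of one of two types.

{\it Linear:} $Z_L$ is infinite cyclic, and each chart at $L$ takes values in $\R$, where a generator of $Z_L$ acts as translation by $1$.

{\it Peripheral:} $L$ is disjoint from no axis. For any points $b,b'$ in the target of a chart at $L$, at most $K_0$ elements $z\in Z_L$ satisfy $\dist(zb,b')\leqslant3\theta$. The group $Z_L$ has the hyperplane property with constants $N_0,K_0$. These constants are the same for all peripheral $L$.
\end{enumerate}
An element is {\it basic for $L$} if it lies in $Z_L$ (for linear $L$), or is the $N_0$-th power of an element of $Z_L$ (for peripheral $L$). It is {\it basic} if it is basic for some $L$.
\end{definition}

\begin{proposition}\label{main}
Suppose that $G$ has a coordinate system. Put $K=28\theta+4K_0^2$, with $K_0=0$ if all axes are linear. Let $w$ be an exponential word of degree $d$ with basic bases. Then either $w(x)=1$ for all $x$, or the solutions of $w(x)=1$ lie in at most $Kd$ hyperplanes.
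\end{proposition}

\begin{proof}
{\it Step 1.} (Reducing the word)
Conjugates of basic elements are basic. Moving the coefficients to the right, we can therefore write
$$w(x)=h_1(x)\cdots h_n(x)\,a .$$
Here $h_i(x)$ is a product of $d_i\geqslant1$ factors $g^{\ell(x)}$ whose bases are basic for one axis $A_i$, and $\sum d_i\leqslant d$. Choose such an expression with $n$ minimal. If $n=0$, then $w$ is constant and there is nothing to prove.

By minimality, no $h_i$ is identically $1$. Since $h_i(0)=1$, no $h_i$ is constant. Also, if $i<j$ and $A_k$ is disjoint from $A_i$ for all $i<k<j$, then $A_j\neq A_i$. Otherwise (P2) would allow us to move $h_i$ next to $h_j$ and merge them.

\smallskip
{\it Step 2.} (Choosing a chain and the exceptional values)
Put $i_1=1$. Let $i_{t+1}$ be the least index after $i_t$ whose axis is not disjoint from $A_{i_t}$. Let $i_s$ be the last index obtained, and put $i_{s+1}=n+1$ and $m_t=i_{t+1}-i_t$. By Step~1, $A_{i_t}$ crosses $A_{i_{t+1}}$ for $t<s$.

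Choose charts $p_t$ at $A_{i_t}$ and a point $\omega_0\in\Omega$. Define
$$B_1^-=\{p_1(\omega_0)\},\quad B_s^+=\{p_s(a\omega_0)\},\quad B_t^+=B(p_t,p_{t+1}),\quad B_{t+1}^-=B(p_{t+1},p_t)$$
for $1\leqslant t<s$, and
$$F_t=\{z\in Z_{A_{i_t}}\,|\,\dist(zB_t^+,B_t^-)\leqslant3m_t\theta\}.$$
None of these sets depends on $x$.

\smallskip
{\it Step 3.} (Ping-pong)
Suppose that $h_{i_t}(x)\notin F_t$ for all $t$. Write $h_i=h_i(x)$ and $\omega_t=h_{i_t}h_{i_t+1}\cdots h_na\omega_0$ for $1\leqslant t\leqslant s$, and put $\omega_{s+1}=a\omega_0$. We prove by descending induction that
\begin{equation}\label{far}
\dist(p_t(\omega_t),B_t^-)>\theta .
\end{equation}
We have $\dist(p_t(\omega_{t+1}),B_t^+)\leqslant\theta$. This is trivial for $t=s$, and for $t<s$ it follows from (P3) and the inductive hypothesis. The point $\omega_t$ is obtained from $\omega_{t+1}$ by applying $m_t-1$ elements whose axes are disjoint from $A_{i_t}$, and then $h_{i_t}$. By (P2) and (P1),
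$$\dist(p_t(\omega_t),h_{i_t}B_t^+)\leqslant(m_t+1)\theta .$$
Since $h_{i_t}\notin F_t$, we get $\dist(p_t(\omega_t),B_t^-)>(2m_t-1)\theta\geqslant\theta$. This proves \eqref{far}.

For $t=1$, inequality \eqref{far} gives $w(x)\omega_0\neq\omega_0$. Hence $w(x)\neq1$.

\smallskip
{\it Step 4.} (Counting hyperplanes)
By Step~3, every solution satisfies $h_{i_t}(x)=z$ for some $t$ and some $z\in F_t$. If $A_{i_t}$ is linear, then $|F_t|\leqslant4(6m_t\theta+1)\leqslant28\theta m_t$, and each $z$ gives one hyperplane. If $A_{i_t}$ is peripheral, then $m_t=1$ and $|F_t|\leqslant4K_0$. As $h_{i_t}$ is not constant, each $z$ then gives at most $K_0d_{i_t}$ hyperplanes. Finally, $\sum m_t=n\leqslant d$ and $\sum d_{i_t}\leqslant d$.
\end{proof}

The next lemma is the source of the two points in (P3). In Lemmas~\ref{sides} and~\ref{twoaxes} we keep the setting of subsection~\ref{sub:acyl}.

\begin{lemma}\label{sides}
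Let $p$ be a coordinate of a loxodromic element. Let $W\subseteq X$ satisfy $\diam p(W)\leqslant R$, and let $y_0\in W$. Let $o$ be a map from a set $\Omega$ to $X$, and let $f$ be a map from $\Omega$ to a metric space. Suppose that $\dist(f(\omega),f(\omega'))\leqslant R$ whenever some geodesic from $o(\omega)$ to $o(\omega')$ stays at distance more than $R$ from $W$. Put $\theta=R+(R+2\kappa)/\tau_0$. Then there is a set $B$ of at most two points such that every $\omega\in\Omega$ satisfies
$$|p(o(\omega))-p(y_0)|\leqslant\theta\quad\text{or}\quad\dist(f(\omega),B)\leqslant\theta .$$
\end{lemma}

\begin{proof}
Let $\Omega^{\pm}=\{\omega\,|\,\pm(p(o(\omega))-p(y_0))>\theta\}$. Take $\omega,\omega'\in\Omega^+$ and a point $y$ on a geodesic from $o(\omega)$ to $o(\omega')$. By (N3) and (A1), every $y'\in W$ satisfies
$$p(y)-p(y')>\theta-\kappa/\tau_0-R=(R+\kappa)/\tau_0 .$$
So $\dist(y,y')>R$ by (N2). Thus $f(\Omega^+)$ has diameter at most $R$, and likewise $f(\Omega^-)$. Let $B$ contain one point from each of these two sets that is nonempty.
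\end{proof}

\begin{lemma}\label{twoaxes}
There is $\theta$, depending only on the action, with the following property. Let $p,p'$ be coordinates of loxodromic elements $t,t'$ with $E(t)\neq E(t')$. Then there are sets $B,B'\subseteq\R$ of at most two points each, such that every $y\in X$ satisfies $\dist(p(y),B)\leqslant\theta$ or $\dist(p'(y),B')\leqslant\theta$.
\end{lemma}

\begin{proof}
We use primes for the objects associated with $t'$, and assume that $\tau\leqslant\tau'$. We first bound the diameter of $p'(\gamma)$.

Suppose that two values of $s'$ on $\gamma$ differ by $\Delta>\kappa$. By (N4), a segment of $\gamma'$ of parameter length $\Delta$ lies within $\kappa$ of $\gamma$. Shift the parameters and, for this estimate only, reverse $\gamma$ and invert $t$ if necessary. Then $\dist(\gamma(u),\gamma'(u))\leqslant\kappa_1$ for $u\in[0,\Delta]$, where $\kappa_1$ depends only on $\delta$.

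Let $R_1,N_1$ be the acylindricity constants for $\varepsilon=4\kappa+4\kappa_1$. By (N1), each of the elements
$$c_j=(t')^{-1}t^{-j}t't^j,\qquad 0\leqslant j\leqslant N_1,$$
moves $\gamma(u)$ by at most $\varepsilon$ whenever $0\leqslant u\leqslant\Delta-(N_1+1)\tau'$. If $\Delta>(N_1+1)\tau'+R_1+\kappa$, acylindricity gives $c_j=c_k$ for some $j\neq k$. Then $t'$ commutes with $t^{j-k}$, and $E(t)=E(t')$ by (A2), a contradiction. Therefore
$$\diam p'(\gamma)\leqslant N_1+1+(R_1+\kappa)/\tau_0 .$$

If a geodesic from $y$ to $y'$ stays at distance more than $\kappa$ from $\gamma$, then $|p(y)-p(y')|\leqslant\kappa/\tau_0$ by (N4). So Lemma~\ref{sides} applies to the coordinate $p'$, with $W=\gamma(\R)$, $o=\mathrm{id}_X$ and $f=p$, and with $R$ depending only on the action.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\Omega=X$. The axes are the subgroups $E=E(g)$ with $g$ loxodromic, and $Z_E=Z(E)$. No two axes are disjoint. The charts at $E$ are the coordinates of the generators of $Z(E)$.

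All axes are linear, and (P2) is vacuous. Condition (P1) follows from (N1) and (A1), and (P3) is Lemma~\ref{twoaxes}. The $L_0!$-th power of a loxodromic element is basic. Now apply Proposition~\ref{main}, and Lemma~\ref{cosets} with $P=\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The hyperplane property clearly passes to subgroups. Conversely, suppose that all $H_\lambda$ have it. The constant $N$ may be replaced by any multiple, so we may use the same constants for all $\lambda$.

Let $\Omega=G$, the vertex set of $\Gamma$. We take the linear axes from the proof of Theorem~A for the action on $\Gamma$, and add every peripheral coset $Q$ as a peripheral axis. The group $Z_Q$ is the stabilizer of $Q$. A chart at $Q$ is a map $p_Q:G\to(Q,\widehat d_Q)$ sending each vertex to a nearest vertex of $Q$ in $\Gamma$. No two axes are disjoint.

A geodesic from a vertex to a nearest vertex of $Q$ contains no edge of $Q$. So (R) gives:
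\begin{enumerate}
\item[$(\ast)$] If $\omega,\omega'$ are joined by a geodesic with no edge of $Q$, then any nearest vertices of $Q$ to $\omega$ and to $\omega'$ are at $\widehat d_Q$-distance at most $D$.
\end{enumerate}
The case $\omega=\omega'$ gives (P1) for $Q$. We check (P3).

For two linear axes, use Lemma~\ref{twoaxes}. For a linear axis and a coset $Q$, use Lemma~\ref{sides} with $W=Q$ and $f=p_Q$. It applies by $(\ast)$ and (N2), since $Q$ has diameter at most $1$ in $\Gamma$.

For distinct peripheral cosets $Q,Q'$, fix $q\in Q$ and $q'\in Q'$, and take the one-point sets $\{p_Q(q')\}$ and $\{p_{Q'}(q)\}$. Suppose, say, that $\dist(\omega,Q)\leqslant\dist(\omega,Q')$. Then a geodesic from $\omega$ to $p_Q(\omega)$ has no edge of $Q'$. The vertex $p_Q(\omega)$ equals $q$ or is joined to it by an edge of $Q$, which is not an edge of $Q'$. By $(\ast)$, we get $\widehat d_{Q'}(p_{Q'}(\omega),p_{Q'}(q))\leqslant2D$.

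This fixes $\theta$. The group $Z_Q$ acts freely on $Q$, balls in $Q$ are finite, and $\Lambda$ is finite. Hence (P4) holds for some $K_0$. By the classification of elements in subsection~\ref{sub:rel}, there is $N$ such that every $N$-th power in $G$ is basic. Proposition~\ref{main} completes the proof.
\end{proof}

\section{Proof of Theorems C and D}

We keep the notation of subsection~\ref{sub:mcg}. A class supported in $Y$ may twist around a curve of $\partial Y$, and this would violate (P2). The following lemma, a form of the rationality of fractional Dehn twist coefficients, allows us to remove the twisting.

\begin{lemma}\label{rational}
Put $N_3=(2|\chi(S)|)!$. If $f\in G_Y$, $\bar f$ is pseudo-Anosov and $c$ is a curve of $\partial Y$, then $\rot_c(f^{N_3})\in\Z$.
\end{lemma}

\begin{proof}
Give $S$ a complete hyperbolic metric of finite area, and realize $\partial Y$ by geodesics. The compactified annular cover corresponding to $c$ has one boundary circle on each side of $c$. The lift of $f$ to this cover preserves both circles.

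Suppose that a side of $c$ does not lie in $Y$. Then it lies in a subsurface of negative Euler characteristic on which $f$ is the identity, so the lift fixes a point of the corresponding circle.

Suppose that a side of $c$ lies in $Y$. On this side, $c$ and the attracting geodesic lamination of $\bar f$ bound a crown with $k\geqslant 1$ spikes. Its area is $k\pi$, so $k\leqslant2|\chi(S)|$. The spikes determine an invariant set of $k$ points on the corresponding circle.

Thus the lift of $f^{N_3}$ fixes a point on each circle. The homotopy classes of arcs joining these two points are indexed by $\Z$, consecutive ones differing by a full twist. The lift acts on them by an integer translation, and this integer is $\rot_c(f^{N_3})$.
\end{proof}

\begin{definition}\label{mcgaxes} (Axes in a mapping class group)
Let $\Omega$ be the set of markings. There are two kinds of axes $L$, and each has a domain $Y$ as its {\it support}.
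\begin{enumerate}
\item[(i)] $L$ is a curve $c$. Its support is the annulus around $c$, and $Z_L=\langle T_c\rangle$.
\item[(ii)] $L=(Y,E)$, where $Y$ is non-annular and $E=E(g)\leqslant\overline G_Y$ for a pseudo-Anosov element $g\in\overline G_Y$. We put
$$Z_L=\{f\in G_Y\,|\,\bar f\in Z(E)\text{ and }\rot_c(f)=0\text{ for all curves $c$ of }\partial Y\}.$$
\end{enumerate}
Two axes are {\it disjoint} if their supports are distinct and disjoint.
\end{definition}

In case (ii), the preimage of $Z(E)$ in $G_Y$ is abelian, being a central extension of a cyclic group. So the functions $\rot_c$ are homomorphisms on it. Moreover, $\rot_c(T_{c'})=0$ for distinct disjoint curves $c,c'$. It follows that $Z_L$ is a subgroup and that $f\mapsto\bar f$ is injective on it. By Lemma~\ref{rational}, if $\bar f\in Z(E)\setminus\{1\}$, then $f^{N_3}$ is the product of a nontrivial element of $Z_L$ and a multitwist about $\partial Y$. In particular, $Z_L$ is infinite cyclic.

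A {\it chart} at $L$ is a composition $\varphi\circ o$. Here $o$ is any map choosing a vertex $o(\mu)\in\pi_Y(\mu)$ for each marking. In case (i), $\varphi$ is a function $\tw$ as in (M4). In case (ii), $\varphi$ is a coordinate of $\bar t$ on $\CC(Y)$, where $t$ is a generator of $Z_L$. If $p$ is a chart at $L$, then $p\circ g^{-1}$ is a chart at $gL$.

\begin{proposition}\label{mcgsystem}
These data form a coordinate system for $\Mod(S)$ in which all axes are linear. Its constant $\theta$ can be chosen so that, in addition,
\begin{enumerate}
\item[{\rm (P5)}] $|p(\mu)-p(\mu')|\leqslant\theta$ if $p$ is a chart at $L$ and the markings $\mu,\mu'$ are adjacent, or share a base curve that cuts the support of $L$.
\end{enumerate}
The axes of kind {\rm (i)} alone form a coordinate system whose constant is independent of $S$.
\end{proposition}

\begin{proof}
By (M4), (N2) and (A1), the functions $\varphi$ are coarsely Lipschitz with uniform constants. Together with (M1), this gives (P5). It also shows that changing $o$ changes a chart by a uniformly bounded amount. So (P1) follows from (M4), (N1) and the equivariance of $\pi_Y$.

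Let $L,M$ be disjoint axes with supports $Y,Y'$, and let $z\in Z_M$. Classes with disjoint supports commute. If $Y$ is non-annular, then $z$ acts trivially on $\CC(Y)$, so $\pi_Y(z\mu)=\pi_Y(\mu)$. If $Y$ is the annulus around $c$, then $\rot_c(z)=0$. Indeed, this holds by definition when $c$ is a curve of $\partial Y'$, and otherwise some curve crossing $c$ is disjoint from $Y'$ and is fixed by $z$. In both cases (P2) follows.

Now let $L,M$ cross. There are three cases.

{\it Case 1.} $Y$ and $Y'$ overlap. By (M2), condition (P3) holds with one-point sets, namely the values of the two functions $\varphi$ at vertices of $\pi_Y(\partial Y')$ and $\pi_{Y'}(\partial Y)$.

{\it Case 2.} $Y=Y'$. This domain is non-annular, and $L=(Y,E)$, $M=(Y,E')$ with $E\neq E'$. Apply Lemma~\ref{twoaxes} to the action of $\overline G_Y$ on $\CC(Y)$.

{\it Case 3.} One support is properly nested in the other, say $Y$ in $Y'$. Write the chart at $M$ as $\varphi\circ o$. Apply Lemma~\ref{sides} to the coordinate $\varphi$ on $\CC(Y')$, with $W=\pi_{Y'}(\partial Y)$ and with $f$ the chart at $L$. Its hypothesis holds by (M3).

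For axes of kind (i) only Case~1 occurs, and we have used only (M1), (M2) and (M4) for annuli. This proves the last assertion.
\end{proof}

\begin{lemma}\label{power}
There is $N=N(S)$ such that, for every $g\in\Mod(S)$, the power $g^N$ is a product of at most $\xi$ commuting basic elements.
\end{lemma}

\begin{proof}
Put $N=N_2\cdot L_0!\cdot N_3$, and write $g^{N_2}$ as in (M6). The element $\bar f_j^{\,L_0!}$ lies in $Z(E(\bar f_j))$. Hence $f_j^{L_0!N_3}$ is the product of a basic element supported in $Y_j$ and a multitwist about $\partial Y_j$. Collecting the twists, we write $g^N$ as a product of basic elements with pairwise disjoint supports.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose first that $S$ has no boundary and $\xi\geqslant1$. By Lemma~\ref{power}, a word of degree $d$ whose bases are $N$-th powers equals a word of degree at most $\xi d$ with basic bases. Propositions~\ref{main} and~\ref{mcgsystem} give the hyperplane property, and Lemma~\ref{cosets} gives the bound. Powers of Dehn twists are basic in the system formed by the axes of kind (i). For them we obtain the bound $(28\theta d)^r$ with $\theta$ independent of $S$.

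Any other group $\Mod(S)$ is finite with no nontrivial twists, or embeds in a group already treated by a map taking twists to twists. For the torus, add a puncture. For a surface with boundary, glue a one-holed surface of genus $2$ to each boundary component \cite[Theorem 3.18]{FM}. A finite group has the hyperplane property, with $N$ equal to its order.
\end{proof}

\begin{proof}[Proof of Theorem D]
We apply Lemma~\ref{cosets} to the set $P$ of classes that are not pseudo-Anosov. By Lemma~\ref{power}, it suffices to prove the following statement.

\smallskip
{\it Let $w$ be a word of degree $d$ with basic bases, and suppose that some value of $w$ is pseudo-Anosov. Then $w(x)$ is pseudo-Anosov for all $x$ outside at most $Kd$ hyperplanes, where $K=K(S)$.}
\smallskip

Recall that a class fails to be pseudo-Anosov exactly when one of its positive powers fixes a curve.

\smallskip
{\it Step 1.} (Cyclic reduction)
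Consider expressions
$$h_1(x)\cdots h_n(x)\,a,\qquad h_i(x)=t_i^{\ell_i(x)},$$
that are conjugate to $w(x)$ for every $x$, where $t_i$ generates $Z_{A_i}$ for some axis $A_i$. Replace $w$ by one with $n$ minimal. Then $n\leqslant d$ and all $\ell_i$ are nonzero. If $n=0$, all values are pseudo-Anosov, so assume that $n\geqslant 1$.

Choose charts $p_i$ at $A_i$. After inverting $t_i$ and changing the sign of $\ell_i$ if necessary, $t_i$ acts on $\R$ by $+1$. Extend these data to all $i\in\Z$ by
$$A_{i+n}=aA_i,\qquad t_{i+n}=at_ia^{-1},\qquad \ell_{i+n}=\ell_i,\qquad p_{i+n}=p_i\circ a^{-1}.$$
Let $Y_i$ be the support of $A_i$. For every $i$, the element $w(x)$ is conjugate to $h_i\cdots h_{i+n-1}a$.

The axes $A_{i+kn}$, $k\in\Z$, cannot be pairwise disjoint. So there are a least index $i^+>i$ and a greatest index $i^-<i$ whose axes are not disjoint from $A_i$.

Suppose that $A_{i^+}=A_i$ for some $i$. Write $i^+=i+qn+e$ with $0\leqslant e<n$.

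Assume first that $e>0$. Put $u=h_{i+1}\cdots h_{i+n-1}$ and $h^{(k)}=a^{-k}h_ia^k$. For $0\leqslant k<q$, the element $h^{(k)}$ commutes with $u$ by (P2). So $h^{(k)}ua=uah^{(k+1)}$ is conjugate to $h^{(k+1)}ua$. Thus $w(x)$ is conjugate to $h^{(q)}ua$. But $h^{(q)}$ lies in $Z_{A_{i+e}}$ and commutes with $h_{i+1},\dots,h_{i+e-1}$. It can therefore be merged with $h_{i+e}$, contrary to minimality.

Hence $e=0$ and $a^qA_i=A_i$. It follows that every $A_j$ is equal to or disjoint from each of the finitely many axes $a^kA_i$. If $Y_i\neq S$, then $\bigcup_ka^k\partial Y_i$ is a nonempty multicurve preserved by $a$ and by all $t_j$. Then no value of $w$ is pseudo-Anosov, contrary to assumption.

If $Y_i=S$, then $i^+=i+1$, so $n=1$ and $at_1a^{-1}=t_1^{\pm1}$. Thus all values of $w$ lie in $E(t_1)$, where every element of infinite order is pseudo-Anosov. An element of $E(t_1)$ that inverts $t_1$ has finite order, so the sign must be $+$. We have $a^m=t_1^k$ for some $m\geqslant1$ and $k\in\Z$. Then $w(x)^m=t_1^{m\ell_1(x)+k}$, and the exceptional $x$ lie in one hyperplane.

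Note that $A_{i^-}=A_i$ implies $(i^-)^+=i$. So from now on we may assume that every $A_i$ crosses both $A_{i^+}$ and $A_{i^-}$.

\smallskip
{\it Step 2.} (The exceptional hyperplanes)
Call indices $i<j$ {\it neighbours} if $j=i^+$ or $i=j^-$. For fixed $k$, the indices $i$ with $i\leqslant k<i^+$ have pairwise disjoint axes, so there are at most $\xi$ of them. The same holds for the indices with $i^-<k\leqslant i$. Consequently, each index has at most $2\xi+2$ neighbours. Counting the pairs $(i,k)$ modulo translation by $n$, we also see that the numbers $m_i=i^+-i^-$ satisfy
$$m_1+\dots+m_n\leqslant2\xi n .$$

Choose the sets in (P3) for pairs of neighbours periodically. Let $B_i\subseteq\R$ be the union of the sets $B(p_i,p_j)$ over the neighbours $j$ of $i$. Then $B_{i+n}=B_i$ and $|B_i|\leqslant4\xi+4$. Call $x$ {\it generic} if
$$\dist(\ell_i(x)+B_i,B_i)>3m_i\theta\qquad\text{for all }i .$$
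The remaining $x$ lie in at most $(4\xi+4)^2\cdot7\theta\cdot2\xi n$ hyperplanes. Fix a generic $x$, and write $w=w(x)$, $h_i=h_i(x)$. We shall prove that $w$ is pseudo-Anosov.

\smallskip
{\it Step 3.} (Left and right positions)
Define $P_i$ for $i\in\Z$ by $P_1=1$ and $P_{i+1}=P_ih_i$. Then $P_{i+n}=wP_ia^{-1}$. So the functions $f_i(\mu)=p_i(P_i^{-1}\mu)$ satisfy
\begin{equation}\label{periodic}
f_{i+n}(w\mu)=f_i(\mu).
\end{equation}
Say that a marking $\mu$ is {\it left at $i$} if $\dist(f_i(\mu),B_i)\leqslant m_i\theta$, and {\it right at $i$} if $\dist(f_i(\mu),\ell_i(x)+B_i)\leqslant m_i\theta$. We have:
\begin{enumerate}
\item[(a)] If $\mu$ is left at $i$ and $\mu'$ is right at $i$, then $|f_i(\mu)-f_i(\mu')|>\theta$. In particular, no marking is both left and right at $i$.
\item[(b)] If $i<j$ are neighbours, then every marking is right at $i$ or left at $j$.
\end{enumerate}
Statement (a) follows from genericity. For (b), put $\eta=P_j^{-1}\mu$ and $\eta'=h_{i+1}\cdots h_{j-1}\eta$. Then $f_j(\mu)=p_j(\eta)$ and $f_i(\mu)=p_i(h_i\eta')$.

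If $j=i^+$, apply (P3) to $\eta$. Either $\dist(f_j(\mu),B_j)\leqslant\theta$, or, by (P2) and (P1),
$$\dist(f_i(\mu),\ell_i(x)+B_i)\leqslant(j-i+1)\theta\leqslant m_i\theta .$$
If $i=j^-$, apply (P3) to $\eta'$. Either $\dist(f_i(\mu),\ell_i(x)+B_i)\leqslant2\theta\leqslant m_i\theta$ by (P1), or $\dist(f_j(\mu),B_j)\leqslant(j-i)\theta\leqslant m_j\theta$ by (P2). This proves (b).

\smallskip
{\it Step 4.} (Iterating $w$)

\smallskip
{\bf Claim.} For every index $i$ and marking $\mu$ there are $m,m'\geqslant1$ such that, for all large $k$, the marking $w^{km}\mu$ is right at $i$ and $w^{-km'}\mu$ is left at $i$.
\smallskip

The forward orbit $i,i^+,i^{++},\dots$ is eventually periodic modulo $n$. Hence there is a sequence $(i_s)_{s\in\Z}$ with $i_{s+1}=i_s^+$ and $i_{s+e}=i_s+mn$ for some $e,m\geqslant1$, whose terms lie in this orbit for large $s$.

Suppose that some marking is left at all $i_s$. By (P5) and (a), an adjacent marking is right at no $i_s$. By (b), it too is left at all $i_s$. The marking graph is connected, so every marking is left at $i_0$. This is impossible, since $f_{i_0}$ is unbounded by (P1).

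Thus $\mu$ is not left at some $i_s$. By \eqref{periodic}, $w^{km}\mu$ is not left at $i_{s+ke}$. For large $k$, this index lies in the forward orbit of $i$ and exceeds $i$. Moving back along the orbit, and using (b) and (a) alternately, we find that $w^{km}\mu$ is right at $i$. The second assertion is proved in the same way, using the orbit $i,i^-,i^{--},\dots$ and interchanging left and right.

\smallskip
{\it Step 5.} (No periodic curve)
Suppose that $w^qc=c$ for a curve $c$ and some $q\geqslant1$. Let $\mu$ be a marking with base curve $c$, and let $i\in\Z$. By the Claim, among the markings $w^{kq}\mu$, $k\in\Z$, one is right at $i$ and another is left at $i$. Both have $c$ as a base curve. By (a) and (P5), the curve $P_i^{-1}c$ does not cut $Y_i$. It is therefore fixed by $Z_{A_i}$.

Hence $P_{i+1}^{-1}c=P_i^{-1}c$ for all $i$. Since $P_1=1$, all these curves equal $c$. So $c$ is fixed by every $Z_{A_i}$. For every $x'\in\Z^r$ we have
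$$w(x')^q=h_1(x')h_2(x')\cdots h_{qn}(x')\,a^q .$$
Taking $x'=x$, we get $a^qc=c$. Then $w(x')^qc=c$ for all $x'$. This contradicts the assumption that some value of the word is pseudo-Anosov.
\end{proof}

\section{Proofs of Corollaries}

\begin{proof}[Proof of Corollary E]
The statement about subgroups is clear. If a word over a finite direct product is not identically $1$, then one of its components is not identically $1$. Every solution is a solution for this component, which proves the statement about products.

For finite extensions, we may assume that $H$ is normal of index $m$ in $G$ and has the hyperplane property with constants $N,K$. Every $mN$-th power in $G$ is the $N$-th power of an element of $H$, and so are its conjugates. Given a word with such bases, move its coefficients to the right. If their product lies in $H$, we obtain a word over $H$ of the same degree. Otherwise there are no solutions.

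The group $\Z$ has the hyperplane property with $N=K=1$. Hence all finitely generated virtually abelian groups have it. Theorem~B now covers the relatively hyperbolic groups in the statement, as well as hyperbolic groups. Braid groups are mapping class groups, and every finitely generated right-angled Artin group embeds in a mapping class group \cite{Ko}. So the remaining cases follow from Theorem~C.
\end{proof}

\begin{proof}[Proof of Corollary F]
There is $k=k(G)$ such that every abelian subgroup of $G$ is generated by $k$ elements. In a hyperbolic group, abelian subgroups are virtually cyclic. In $\Mod(S)$, they are finitely generated of bounded rank \cite{BLM}. In both cases finite subgroups have bounded order.

Choose an epimorphism $\phi:\Z^r\to A$. Each coordinate of $\phi$ is a homomorphism onto an abelian subgroup of $G$. It therefore has the form $x\mapsto g_1^{\ell_1(x)}\cdots g_k^{\ell_k(x)}$. Substituting these expressions into the equations defining $V$, we obtain a system of exponential equations of degree at most $kd$ with solution set $\phi^{-1}(V)$. Apply Theorem~C or Corollary~E, together with Lemma~\ref{cosets}, and take images under $\phi$.
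\end{proof}

\begin{remark}\label{sharp}
Let $F$ be free on $a,b$, and let $k$ be a power of $2$. For $j=1,\dots,k$ put $u_j(x)=b^ja^{x-j}b^{-j}$. Let $v(x)$ be the balanced iterated commutator of $u_1,\dots,u_k$; for $k=4$ it is $[[u_1,u_2],[u_3,u_4]]$. Its degree is $d=k^2$. The elements $b^jab^{-j}$ are free generators of a subgroup, so $v(x)=1$ exactly when $x\in\{1,\dots,k\}$. Thus the system $v(x_1)=\dots=v(x_r)=1$ has exactly $d^{r/2}$ solutions, and no fewer cosets can describe them. The same example lives in any group generated by two Dehn twists about curves with intersection number at least $2$, since such a group is free.
\end{remark}

\begin{remark}
Theorem~A fails for elliptic bases. Let $H=\langle a,b\rangle$ be the integer Heisenberg group, and let $H\ast\Z$ act on its Bass--Serre tree. The action is acylindrical, and the equation $[a^x,b^y]=[a,b]^z$ defines the set $z=xy$, which is not a finite union of cosets.
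\end{remark}

\def\refname{REFERENCES}
\begin{thebibliography}{99}

\bibitem{Be} J.~Behrstock, {\it Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. {\bf 10} (2006).

\bibitem{BKMM} J.~Behrstock, B.~Kleiner, Y.~Minsky, L.~Mosher, {\it Geometry and rigidity of mapping class groups}, Geom. Topol. {\bf 16} (2012).

\bibitem{BBF} M.~Bestvina, K.~Bromberg, K.~Fujiwara, {\it Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES {\bf 122} (2015).

\bibitem{BB} A.~Bier, O.~Bogopolski, {\it Structure of solutions of exponential equations in acylindrically hyperbolic groups}, arXiv:2205.11662.

\bibitem{BLM} J.~Birman, A.~Lubotzky, J.~McCarthy, {\it Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. {\bf 50} (1983).

\bibitem{Bo} O.~Bogopolski, {\it A periodicity theorem for acylindrically hyperbolic groups}, arXiv:1805.05941.

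\bibitem{Bow} B.~Bowditch, {\it Tight geodesics in the curve complex}, Invent. Math. {\bf 171} (2008).

\bibitem{BS} A.~Byron, R.~Sklinos, {\it Fields definable in the free group}, arXiv:1512.07922.

\bibitem{CLM} M.~Clay, C.~Leininger, J.~Mangahas, {\it The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. {\bf 6} (2012).

\bibitem{CDP} M.~Coornaert, T.~Delzant, A.~Papadopoulos, {\it G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{DGO} F.~Dahmani, V.~Guirardel, D.~Osin, {\it Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. {\bf 245} (2017).

\bibitem{ESS} J.-H.~Evertse, H.~P.~Schlickewei, W.~M.~Schmidt, {\it Linear equations in variables which lie in a multiplicative group}, Ann. of Math. {\bf 155} (2002).

\bibitem{FM} B.~Farb, D.~Margalit, {\it A primer on mapping class groups}, Princeton Univ. Press, 2012.

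\bibitem{Fa} A.~Fathi, {\it Dehn twists and pseudo-Anosov diffeomorphisms}, Invent. Math. {\bf 87} (1987).

\bibitem{FLZ} M.~Figelius, M.~Lohrey, G.~Zetzsche, {\it Closure properties of knapsack semilinear groups}, arXiv:1911.12857.

\bibitem{Fu} K.~Fujiwara, {\it Subgroups generated by two pseudo-Anosov elements in a mapping class group. II. Uniform bound on exponents}, arXiv:0908.0995.

\bibitem{GGK} Z.~Gao, T.~Ge, L.~K\"uhne, {\it The uniform Mordell--Lang conjecture}, arXiv:2105.15085.

\bibitem{Iv} N.~V.~Ivanov, {\it Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{Ko} T.~Koberda, {\it Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. {\bf 22} (2012).

\bibitem{La} M.~Laurent, {\it \'Equations diophantiennes exponentielles}, Invent. Math. {\bf 78} (1984).

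\bibitem{Lo} M.~Lohrey, {\it Knapsack in hyperbolic groups}, J. Algebra {\bf 545} (2020).

\bibitem{LZ} M.~Lohrey, G.~Zetzsche, {\it Knapsack in graph groups}, Theory Comput. Syst. {\bf 62} (2018).

\bibitem{Ma1} J.~Mangahas, {\it Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. {\bf 19} (2010).

\bibitem{Ma2} J.~Mangahas, {\it A recipe for short-word pseudo-Anosovs}, Amer. J. Math. {\bf 135} (2013).

\bibitem{MM1} H.~Masur, Y.~Minsky, {\it Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. {\bf 138} (1999).

\bibitem{MM2} H.~Masur, Y.~Minsky, {\it Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. {\bf 10} (2000).

\bibitem{MNU} A.~Myasnikov, A.~Nikolaev, A.~Ushakov, {\it Knapsack problems in groups}, Math. Comp. {\bf 84} (2015).

\bibitem{Os1} D.~Osin, {\it Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. {\bf 179} (2006).

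\bibitem{Os2} D.~Osin, {\it Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. {\bf 368} (2016).

\bibitem{Sk} R.~Sklinos, {\it The free group does not have the finite cover property}, arXiv:1312.0586.

\bibitem{Wa} Y.~Watanabe, {\it Pseudo-Anosov mapping classes from pure mapping classes}, arXiv:1611.05119.

\end{thebibliography}

\end{document}
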